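\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumerate}
\usepackage[margin=1.25in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eqd}{\stackrel{\text{dist.}}{=}}
\newcommand{\bA}{\bm{A}}\newcommand{\bB}{\bm{B}}\newcommand{\bD}{\bm{D}}
\newcommand{\bE}{\bm{E}}\newcommand{\bG}{\bm{G}}\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}\newcommand{\bP}{\bm{P}}\newcommand{\bQ}{\bm{Q}}
\newcommand{\bR}{\bm{R}}\newcommand{\bS}{\bm{S}}\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}\newcommand{\bW}{\bm{W}}\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}\newcommand{\bZ}{\bm{Z}}
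\newcommand{\be}{\bm{e}}\newcommand{\bg}{\bm{g}}\newcommand{\bt}{\bm{t}}
\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}
\newcommand{\bxi}{\bm{\xi}}\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bPi}{\bm{\Pi}}\newcommand{\hPi}{\widehat{\bm{\Pi}}}
\newcommand{\bSig}{\bm{\Sigma}}\newcommand{\bDel}{\bm{\Delta}}
\newcommand{\bLam}{\bm{\Lambda}}

\begin{document}

\title{Sharp normal approximations for random orthogonal matrices and their Cayley parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entries of a uniformly distributed $p\times k$ orthogonal matrix, and the Euclidean parameters assigned to it by the Cayley transform, resemble independent normals when $k$ is small relative to $p$. Jauch, Hoff, and Dunson coupled the rescaled Cayley parameters with independent standard normals so that the largest coordinatewise error vanishes in probability when $k=o(p^{1/4}/\sqrt{\log p})$. We show that such a coupling exists if and only if $k=o(p/\sqrt{\log p})$. After a scalar correction to the scaling, the condition becomes $k=o(p)$, and no diagonal scaling does better. The condition $k=o(p)$ is also necessary and sufficient for the entries of the matrix itself, where earlier couplings require $k=o(p/\log p)$. In these last two problems, the smallest achievable error has order $\sqrt{k/p}$ whenever $\log^6p\le k\le p/2$. The main tool is a coupling of two multivariate normal distributions in the infinity norm whose leading error term contains no logarithm of the dimension.
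\end{abstract}

\section{Introduction}

Approximation by independent normals is one of the basic ways of understanding a random orthogonal matrix. Write $\V(k,p)$ for the Stiefel manifold of $p\times k$ matrices with orthonormal columns, $\mathcal{O}(p)$ for the orthogonal group, and $P_{\V(k,p)}$ for the uniform distribution on $\V(k,p)$. The entries of $\bQ\sim P_{\V(k,p)}$ satisfy $k(k+1)/2$ constraints, so their joint distribution is singular. Nevertheless, Jiang \cite{Jiang2006} showed that all entries of $\sqrt p\,\bQ$ can be matched with independent standard normals, up to a uniformly small error, when $k=o(p/\log p)$.

In statistical work it is often convenient to remove the constraints. Building on Shepard et al.\ \cite{Shepard2015}, Jauch, Hoff, and Dunson \cite{JHD} use the Cayley transform to represent $\bQ$ by an unconstrained vector $\bphi$, and they simulate from distributions on $\V(k,p)$ by running Markov chains for $\bphi$. Their Theorem 6.1 is an analogue of Jiang's result for a rescaled version of $\bphi$, under the much more restrictive condition $k=o(p^{1/4}/\sqrt{\log p})$. Both theorems rely on a coupling obtained from Gram--Schmidt orthogonalization.

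In this article, we determine exactly when these approximations are possible. We make three contributions. First, we prove a coupling inequality for two multivariate normal distributions which avoids the logarithmic factor that usually accompanies a maximum over coordinates. Next, we apply it to the Cayley parameters. The conclusion of Theorem 6.1 of \cite{JHD} turns out to hold if and only if $k=o(p/\sqrt{\log p})$. Replacing $p$ by $p-k$ in the scaling extends the range to $k=o(p)$, which cannot be improved, and we identify the order of the optimal error. Finally, we prove the corresponding statements for $\sqrt p\,\bQ$. In particular, the threshold $p/\log p$ in Jiang's theorem is a feature of the Gram--Schmidt coupling, and a different coupling succeeds for every $k=o(p)$. The main results are stated in Section \ref{main_section}, and the proofs are collected in the appendix.

For vectors, $|\cdot|$, $\|\cdot\|_1$, and $\|\cdot\|_\infty$ denote the Euclidean, $\ell_1$, and infinity norms. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_{\max}$ is the largest absolute entry. The letters $K$ and $c$ denote positive absolute constants whose values may change, and $a\lesssim b$ means $a\le Kb$.

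\section{Couplings of normal distributions on $\R^N$}\label{coupling_section}

In this section, we compare $\by\sim\mathcal N(\bm 0,\bI_N+\bM)$ with $\bz\sim\mathcal N(\bm 0,\bI_N)$ in the infinity norm. Two quantities govern the comparison. For an $N\times N$ matrix $\bG$, set
\[
\rho(\bG)=\max_i|\bG^T\be_i|,\qquad \beta(\bG)=\max_j\|\diag(\bG\be_j)\,\bG\|,
\]
where $\be_1,\dots,\be_N$ is the standard basis. Thus $\rho(\bG)$ is the length of the longest row of $\bG$, while $\beta(\bG)\le\|\bG\|_{\max}\|\bG\|$.

Under the linear coupling $\by=(\bI_N+\bM)^{1/2}\bz$, every coordinate of $\by-\bz$ has standard deviation at most $\rho(\bM)$. This leads to an error bound of order $\rho(\bM)\sqrt{\log N}$. The next proposition, with $u$ a multiple of $\sqrt{\log N}$, removes the logarithm when $\beta(\bM)$ is small.

\begin{proposition}\label{normal_coupling}
Let $\bI_N+\bM$ be a covariance matrix, possibly singular. Suppose that $u\ge1$ and $s>0$ satisfy
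\begin{equation}\label{s_condition}
s\ge\max\left\{\rho(\bM),\ u^{5/2}\beta(\bM)^{1/2}\right\},
\end{equation}
and set $\delta=Ne^{-u^2/2}$. There is a coupling of $\by\sim\mathcal N(\bm 0,\bI_N+\bM)$ and $\bz\sim\mathcal N(\bm 0,\bI_N)$ such that
\[
\Pr\{\|\by-\bz\|_\infty>70s\}\le16u^2\delta.
\]
\end{proposition}

We obtain the coupling from Strassen's theorem \cite{Strassen1965} by comparing expectations of smoothed indicator functions, a strategy familiar from the coupling of Yurinskii \cite{Yurinskii1978}. The new ingredient is the following inequality. Let $\mathcal H$ be the class of twice continuously differentiable functions $h:\R^N\to\R$ which have bounded second derivatives and satisfy $\|\nabla h\|_1\le1$ everywhere.

\begin{lemma}\label{truncation}
Let $\bM$ be symmetric, let $u\ge1$ and $s>0$ satisfy \eqref{s_condition}, and suppose $\delta=Ne^{-u^2/2}\le1$. For $\bz\sim\mathcal N(\bm 0,\bI_N)$ and every $h\in\mathcal H$,
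\[
\left|\E\langle\bM\bz,\nabla h(\bz)\rangle\right|\le41s\,\E\|\nabla h(\bz)\|_1+10u^2s\delta .
\]
\end{lemma}

The lemma says that, when tested against gradients, $\bM\bz$ behaves as though all of its coordinates were of order $s$. To prove it, we truncate the coordinates of $\bM\bz$ at a constant multiple of $s$. The remainder involves only the rows of $\bM$ at which truncation occurred, and the rotation formula of Maurey and Pisier \cite{Pisier1986} expresses it as an average of linear functions of a new normal vector. Gaussian integration by parts then allows us to transpose the matrices involved. A matrix with few nonzero rows becomes a matrix with short rows, and the argument can be repeated at a smaller scale. The pattern of truncating and then spreading out the remainder is inspired by the algorithm of Lyubarskii and Vershynin \cite{LV2010} for Kashin representations of a fixed vector.

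\section{The Cayley parameters of a uniform orthogonal matrix}\label{Cayley_section}

In this section, we recall the Cayley parametrization and describe the distribution of the parameters one column at a time. The conditional distributions are multivariate $t$, which will bring Proposition \ref{normal_coupling} into play.

\subsection{The parametrization}

Let $1\le k<p$ and $n=p-k$. Given $\bA\in\R^{n\times k}$ and a skew-symmetric $\bB\in\R^{k\times k}$, put
\begin{equation}\label{block_form}
\bX=\begin{bmatrix}\bB&-\bA^T\\ \bA&\bm 0\end{bmatrix},\qquad C(\bX)=(\bI_p+\bX)(\bI_p-\bX)^{-1}\bI_{p\times k},
\end{equation}
where $\bI_{p\times k}$ consists of the first $k$ columns of $\bI_p$. Equivalently, $\bQ=C(\bX)$ is the unique solution of
\begin{equation}\label{linear_form}
\bX(\bQ+\bI_{p\times k})=\bQ-\bI_{p\times k}.
\end{equation}
Write $\bQ_1$ for the top $k\times k$ block of $\bQ$ and $\bQ_2$ for the remaining block. By Section 3.1 of \cite{JHD}, the map $C$ is a bijection from the matrices \eqref{block_form} onto the set of $\bQ\in\V(k,p)$ for which $\bR=(\bI_k+\bQ_1)^{-1}$ exists, and this set has probability one. Reading \eqref{linear_form} in blocks gives
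\begin{equation}\label{inverse}
\bA=\bQ_2\bR,\qquad \bB=\bR^T-\bR,\qquad \bA^T\bA=\bR+\bR^T-\bI_k .
\end{equation}
The vector of Cayley parameters $\bphi=C^{-1}(\bQ)$ lists the entries of $\bB$ below the diagonal, followed by $\vect\bA$.

For $\bU\in\mathcal O(n)$ and $\bV\in\mathcal O(k)$, the map $\bQ\mapsto\diag(\bV^T,\bU)\bQ\bV$ preserves $P_{\V(k,p)}$. Hence, when $\bQ$ is uniform,
\begin{equation}\label{invariance}
(\bA,\bB)\eqd(\bU\bA\bV,\ \bV^T\bB\bV).
\end{equation}

\subsection{A recursive description}

Fix $n\ge1$. For $j\ge0$, let $\bg_j\sim\mathcal N(\bm 0,\bI_{n+j})$ and let $r_j>0$ satisfy $r_j^2\sim\chi^2_{n+j}$, with all of these variables independent. Starting from the $n\times n$ zero matrix $\bX_0$, define
\begin{equation}\label{recursion}
\bx_j=(\bI_{n+j}-\bX_j)\,\frac{\bg_j}{r_j},\qquad
\bX_{j+1}=\begin{bmatrix}0&-\bx_j^T\\ \bx_j&\bX_j\end{bmatrix}.
\end{equation}
The matrix $\bX_j$ has the form \eqref{block_form}, with blocks $\bA_j\in\R^{n\times j}$ and $\bB_j\in\R^{j\times j}$.

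\begin{proposition}\label{recursion_prop}
For every $k\ge1$, the matrix $C(\bX_k)$ is uniform on $\V(k,n+k)$. Its Cayley parameters are the entries of $\bx_0,\dots,\bx_{k-1}$.
\end{proposition}

This is a Stiefel version of a known structure. Neretin \cite{Neretin2002} shows that taking corners in Cayley coordinates carries the Haar measure of one special orthogonal group to that of a smaller one. Our proof follows the subgroup algorithm of Diaconis and Shahshahani \cite{DS1987}.

Given $\bX_j$, the normal vector $(\bI-\bX_j)\bg_j$ has covariance matrix $\bW_j=\bI+\bX_j\bX_j^T$. We will control this matrix through the following exact distributions. Distinct chi-squared variables in a formula are independent, and $\chi_0^2=0$.

\begin{lemma}\label{exact_laws}
Let $j\ge1$.
\begin{enumerate}[(i)]
\item If $\bv$ is a unit vector supported on the last $n$ coordinates, then $\bv^T\bW_j\bv\eqd1+\chi^2_j/\chi^2_n$.
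\item If $\bv$ is a unit vector supported on the first $j$ coordinates, then
\[
\bv^T\bW_j\bv\eqd(1+\widetilde\chi^2_n/\chi^2_n)(1+\chi^2_{j-1}/\chi^2_{n+1}).
\]
\item If $\bv,\bw\in\R^j$ are orthonormal, then $(\bv^T\bB_j\bw)^2\eqd(1+\widetilde\chi^2_n/\chi^2_n)\,\chi^2_1/\chi^2_{n+1}$.
\item Every entry of $\sqrt n\,\bA_j$ has Student's $t$ distribution with $n$ degrees of freedom.
\end{enumerate}
\end{lemma}

For $n>2$, it follows that the entries of $\bA$ have variance $1/(n-2)$ and the off-diagonal entries of $\bB$ have variance $2/(n-2)$. The natural scale of the parameters is therefore set by $n=p-k$ rather than by $p$.

\section{Sharp independent normal approximations}\label{main_section}

Let $1\le k_p<p$, let $\bQ_p\sim P_{\V(k_p,p)}$, and let $\bphi_p=C^{-1}(\bQ_p)$. We say that a sequence of random vectors $\by_p$ is \emph{normally approximable} if each $\by_p$ can be coupled with a vector $\bz_p$ of independent standard normals in such a way that $\|\by_p-\bz_p\|_\infty\to0$ in probability. This is the notion called approximation in probability in \cite{JHD}. Before stating our results, we summarize the work closest to them.

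Normal approximation of a single entry of $\sqrt p\,\bQ_p$ is a classical result associated with Borel \cite{Borel1906}. Diaconis and Freedman \cite{DF1987} obtained an approximation in total variation for $o(p)$ entries of one column. Jiang \cite{Jiang2006} treated blocks whose sides are $o(\sqrt p)$, and Jiang and Ma \cite{JiangMa2019} treated all blocks with $o(p)$ entries and showed that this order is sharp. Total variation approximation is thus confined to blocks with far fewer entries than a single column.

Couplings in the infinity norm reach much further. Let $\bQ_p$ be obtained by Gram--Schmidt orthogonalization from a $p\times k_p$ matrix $\bZ_p$ of independent standard normals. Theorem 3 of Jiang \cite{Jiang2006} states that $\|\sqrt p\,\bQ_p-\bZ_p\|_{\max}$ tends to zero in probability if $k_p=o(p/\log p)$, and tends to $2\sqrt a$ if $k_p=\lfloor ap/\log p\rfloor$. Gonz\'alez-Guill\'en, Palazuelos, and Villanueva \cite{GPV2018} apply an additional random rotation and reduce the latter error to at most $\sqrt{2a}$, leaving the threshold unchanged. For the Cayley parameters, define
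\[
\bPi_p=\begin{bmatrix}\sqrt{p/2}\,\bI_{k_p(k_p-1)/2}&\bm 0\\ \bm 0&\sqrt p\,\bI_{(p-k_p)k_p}\end{bmatrix},
\qquad \hPi_p=\sqrt{1-k_p/p}\ \bPi_p .
\]
Theorem 6.1 of Jauch, Hoff, and Dunson \cite{JHD} states that $\bPi_p\bphi_p$ is normally approximable if $k_p=o(p^{1/4}/\sqrt{\log p})$. We know of no previous improvement to the order of $k_p$ in either problem.

\begin{theorem}\label{threshold_theorem}
For any sequence $1\le k_p<p$, the following statements hold.
\begin{enumerate}[(i)]
\item $\bPi_p\bphi_p$ is normally approximable if and only if $k_p=o(p/\sqrt{\log p})$.
\item $\hPi_p\bphi_p$ is normally approximable if and only if $k_p=o(p)$. Moreover, if $\bLam_p\bphi_p$ is normally approximable for some nonrandom positive diagonal matrices $\bLam_p$, then $k_p=o(p)$.
\item $\sqrt p\,\vect\bQ_p$ is normally approximable if and only if $k_p=o(p)$.
\end{enumerate}
\end{theorem}

Behind these thresholds lies a quantitative statement.

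\begin{theorem}\label{rate_theorem}
Let $k_p\le p/2$, and let $\by_p$ be either $\hPi_p\bphi_p$ or $\sqrt p\,\vect\bQ_p$. There are absolute constants $K,c,p_0>0$ with the following properties.
\begin{enumerate}[(i)]
\item For $p\ge p_0$, one can couple $\by_p$ with a vector $\bz_p$ of independent standard normals so that
\[
\Pr\left\{\|\by_p-\bz_p\|_\infty>K\,\frac{\sqrt{k_p}+\log^3p}{\sqrt p}\right\}\le p^{-5}.
\]
\item If $k_p\to\infty$, then every sequence of couplings with independent standard normals satisfies
\[
\Pr\left\{\|\by_p-\bz_p\|_\infty\ge c\sqrt{k_p/p}\right\}\to1 .
\]
\end{enumerate}
\end{theorem}

The two bounds have the same order when $\log^6p\le k_p\le p/2$. We do not claim that the upper bound is sharp for smaller $k_p$.

Here is an outline of the argument. Given the earlier columns, each new column of $\sqrt p\,\bQ_p$, or of the rescaled parameters in \eqref{recursion}, is a normal vector multiplied by a scalar close to one. The covariance matrix $\bI+\bM$ of that normal vector is far from $\bI$ in operator norm. Up to logarithmic terms, however, $\rho(\bM)$ is at most of order $\sqrt{k_p/p}$ and $\beta(\bM)$ is at most of order $\sqrt{k_p}/p$. Applying Proposition \ref{normal_coupling} column by column gives the upper bound. For the lower bound, we examine inner products of distinct columns. After scaling, these have limiting variance $2$ for $\bA$, variance $1$ for a matrix of independent normals, and variance $0$ for $\bQ_p$. The smaller threshold in Theorem \ref{threshold_theorem}(i) arises because the ratio of the two scalings, about $1+k_p/(2p)$, acts on coordinates as large as $\sqrt{\log p}$.

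The coupling in Theorem \ref{rate_theorem} comes from an existence theorem, so it is natural to ask how far the explicit coupling of \cite{JHD} can be pushed. In that coupling, $\bQ_p$ is the Gram--Schmidt orthogonalization of $\bZ_p$. With $\bZ_{p,1}$ the square top block of $\bZ_p$ and $\bZ_{p,2}$ the bottom block, $\bz_p$ lists the entries of $(\bZ_{p,1}-\bZ_{p,1}^T)/\sqrt2$ below the diagonal, followed by $\vect\bZ_{p,2}$.

\begin{proposition}\label{GS_prop}
Under this coupling, $\|\bPi_p\bphi_p-\bz_p\|_\infty\to0$ in probability if and only if $k_p=o(p/\log p)$.
\end{proposition}

\noindent Consequently, no analysis of the Gram--Schmidt coupling can yield Theorem \ref{threshold_theorem}.

\appendix

\section{Proofs}

\subsection{Standard facts}

Let $\bz\sim\mathcal N(\bm 0,\bI_N)$ and $t\ge0$. We use the following well-known facts. Gaussian concentration, nets, and singular value bounds are reviewed in \cite{Vershynin2012}, and (F5) follows from Lemma 1 of \cite{LM2000}.
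\begin{enumerate}[(F1)]
\item $\Pr\{|z_1|>t\}\le e^{-t^2/2}$, and $\Pr\{|\bG\bz|>\|\bG\|_F+t\|\bG\|\}\le e^{-t^2/2}$ for any matrix $\bG$. Also, $\|\bz\|_\infty-\sqrt{2\log N}\to0$ in probability as $N\to\infty$.
\item If $\bx\in\R^N$ is spherically symmetric, then $\Pr\{|x_i|>\sqrt{2t/N}\,|\bx|\}\le2e^{-t}$ for each $i$.
\item The unit sphere of $\R^j$ contains a set of at most $9^j$ points such that every $j\times j$ matrix satisfies $\|\bG\|\le2\max|\bv^T\bG\bw|$, with $\bv,\bw$ ranging over that set. For symmetric $\bG$ one may restrict to $\bv=\bw$.
\item For $a\ge b$, the singular values of an $a\times b$ matrix of independent standard normals lie within $\sqrt b+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$.
\item $\Pr\{|\chi^2_a-a|>2\sqrt{at}+2t\}\le2e^{-t}$.
\end{enumerate}
For $0\le a\le b$ and $1\le t\le10b$, we also have
\begin{equation}\label{ratio}
\Pr\left\{\left|\frac{\chi^2_a}{\chi^2_b}-\frac ab\right|>K\,\frac{\sqrt{at}+t}{b}\right\}\le5e^{-t}.
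\end{equation}
Indeed, the absolute value is at most $\left(|\chi_a^2-a|+(a/b)|\chi_b^2-b|\right)/\chi_b^2$. Apply (F5) to both terms of the numerator, and use the Chernoff bound $\Pr\{\chi^2_b\le cb\}\le(ec)^{b/2}$ with $c=e^{-21}$ for the denominator.

\subsection{Proof of Lemma \ref{truncation}}

For a matrix $\bG$ and $h\in\mathcal H$, write
\[
\mathcal T(\bG,h)=\E\langle\bG\bz,\nabla h(\bz)\rangle,\qquad \mathcal I(h)=\E\|\nabla h(\bz)\|_1\le1 .
\]
Integration by parts gives $\mathcal T(\bG,h)=\sum_{i,j}G_{ij}\,\E\,\partial_i\partial_jh(\bz)$, so
\begin{equation}\label{transpose}
\mathcal T(\bG,h)=\mathcal T(\bG^T,h).
\end{equation}
Suppose $\rho(\bG)\le a$. Then $|\langle\bG\bz,\nabla h\rangle|\le ua\|\nabla h\|_1+(\|\bG\bz\|_\infty-ua)_+$. By (F1), the last term has expectation at most $Na\int_u^\infty e^{-t^2/2}dt\le a\delta$. Thus
\begin{equation}\label{crude}
|\mathcal T(\bG,h)|\le ua\,\mathcal I(h)+a\delta\le2ua\qquad\text{whenever }\rho(\bG)\le a.
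\end{equation}

Let $\mathcal F$ be the set of matrices $\bD_1\bM\bD_2$, where $\bD_1$ and $\bD_2$ are diagonal with entries in $\{0,1\}$. This set is closed under transposition. For $\bG=\bD_1\bM\bD_2$, the matrix $\diag(\bG\be_j)\bG$ is either zero or $\bD_1\diag(\bM\be_j)\bM\bD_2$. Hence every $\bG\in\mathcal F$ satisfies $\beta(\bG)\le\beta(\bM)$, as well as $\rho(\bG)\le s$. Set
\[
J=\lceil\log_2u\rceil,\qquad s_\ell=4^{-\ell}s,\qquad
\mathcal F_\ell=\{\bG\in\mathcal F:\rho(\bG)\le s_\ell,\ \rho(\bG^T)\le4s_\ell\}.
\]
For $\ell<J$ we have $2^\ell<u$, so \eqref{s_condition} implies
\begin{equation}\label{beta_small}
u\,\beta(\bM)\le s^2/u^4\le s_\ell^2 .
\end{equation}
Define $a_J=us_J$ and $\eta_J=s\delta$, and for $0\le\ell<J$ define
\[
a_\ell=20s_\ell+2a_{\ell+1},\qquad \eta_\ell=2\eta_{\ell+1}+4us\delta .
\]
We prove by downward induction on $\ell$ that
\begin{equation}\label{induction}
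|\mathcal T(\bG,h)|\le a_\ell\,\mathcal I(h)+\eta_\ell\qquad\text{for all }\bG\in\mathcal F_\ell\text{ and }h\in\mathcal H .
\end{equation}
The case $\ell=J$ follows from \eqref{crude}.

Now let $\ell<J$, $\bG\in\mathcal F_\ell$, and $\tau=20s_\ell$. Define $\bm r:\R^N\to\R^N$ and a diagonal matrix $\bD(\bx)$ by
\[
r_i(\bx)=\operatorname{sign}((\bG\bx)_i)\,\big(|(\bG\bx)_i|-\tau\big)_+,\qquad D_{ii}(\bx)=1\{|(\bG\bx)_i|>\tau\}.
\]
The map $\bm r$ is odd and Lipschitz, with derivative $\bD(\bx)\bG$ outside a finite union of hyperplanes. Since $\|\bG\bx-\bm r(\bx)\|_\infty\le\tau$,
\begin{equation}\label{split}
|\mathcal T(\bG,h)|\le\tau\,\mathcal I(h)+\left|\E\langle\bm r(\bz),\nabla h(\bz)\rangle\right| .
\end{equation}

Let $\bz'$ be an independent copy of $\bz$. For $0<\theta<\pi/2$, the vectors
\[
\bw_\theta=\bz\cos\theta+\bz'\sin\theta,\qquad \bv_\theta=\bz\sin\theta-\bz'\cos\theta
\]
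are independent standard normal vectors, and $\bz=\bw_\theta\cos\theta+\bv_\theta\sin\theta$. Because $d\bw_\theta/d\theta=-\bv_\theta$, we have almost surely
\[
\bm r(\bz)-\bm r(\bz')=\int_0^{\pi/2}\bD(\bw_\theta)\bG\bv_\theta\,d\theta .
\]
Take the inner product with $\nabla h(\bz)$ and then the expectation. The term containing $\bm r(\bz')$ vanishes, since $\bm r(\bz')$ is centered and independent of $\bz$. For fixed $\bw$, the function
\[
h_{\bw,\theta}(\bv)=h(\bw\cos\theta+\bv\sin\theta)/\sin\theta
\]
belongs to $\mathcal H$ and has gradient $\nabla h(\bw\cos\theta+\bv\sin\theta)$. Conditioning on $\bw_\theta$ and then using \eqref{transpose}, we find
\begin{align}
\E\langle\bm r(\bz),\nabla h(\bz)\rangle
&=\int_0^{\pi/2}\E\,\mathcal T\big(\bD(\bw)\bG,h_{\bw,\theta}\big)\,d\theta\notag\\
&=\int_0^{\pi/2}\E\,\mathcal T\big(\bG^T\bD(\bw),h_{\bw,\theta}\big)\,d\theta,\label{rotation}
\end{align}
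where the expectations on the right are over $\bw\sim\mathcal N(\bm 0,\bI_N)$. Note also that $\E\,\mathcal I(h_{\bw,\theta})=\mathcal I(h)$.

We claim that $\bG'=\bG^T\bD(\bw)$ lies in $\mathcal F_{\ell+1}$ with probability at least $1-\delta$. It always lies in $\mathcal F$, and $\rho(\bG'^T)\le\rho(\bG)\le4s_{\ell+1}$. Since $D_{ii}(\bw)\le(\bG\bw)_i^2/\tau^2$, the $j$th row of $\bG'$ has length
\[
\Big(\sum_iG_{ij}^2D_{ii}(\bw)\Big)^{1/2}\le\tau^{-1}\left|\diag(\bG\be_j)\bG\bw\right| .
\]
The matrix $\diag(\bG\be_j)\bG$ has Frobenius norm at most $\rho(\bG^T)\rho(\bG)\le4s_\ell^2$ and operator norm at most $\beta(\bM)$. By (F1), a union bound over $j$, and \eqref{beta_small}, with probability at least $1-\delta$ we have
\[
\rho(\bG')\le\frac{4s_\ell^2+u\beta(\bM)}{20s_\ell}\le\frac{s_\ell}{4}=s_{\ell+1},
\]
which proves the claim.

In \eqref{rotation}, apply the induction hypothesis when $\bG'\in\mathcal F_{\ell+1}$. Otherwise, use the bound $2us$ from \eqref{crude}. Together with \eqref{split}, this gives
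\[
|\mathcal T(\bG,h)|\le20s_\ell\,\mathcal I(h)+\frac\pi2\left(a_{\ell+1}\mathcal I(h)+\eta_{\ell+1}+2us\delta\right)\le a_\ell\,\mathcal I(h)+\eta_\ell ,
\]
and \eqref{induction} follows. Finally, $\bM\in\mathcal F_0$ and $u\le2^J<2u$, so
\[
a_0=20s\sum_{\ell<J}2^{-\ell}+2^{-J}us\le41s,\qquad
\eta_0\le2^J(1+4u)s\delta\le10u^2s\delta .
\]

\subsection{Proof of Proposition \ref{normal_coupling}}

We may assume $\delta\le1$. Take $\by$ and $\bz$ independent for now, and set $\bx_\theta=\bz\cos\theta+\by\sin\theta$. For $h\in\mathcal H$ and $0<\theta<\pi/2$, integration by parts gives
\[
\E\left\langle\frac{d\bx_\theta}{d\theta},\nabla h(\bx_\theta)\right\rangle
=\sin\theta\cos\theta\;\E\tr\left[\bM\nabla^2h(\bx_\theta)\right]
=\sin\theta\;\E\langle\bM\bz,\nabla h(\bx_\theta)\rangle .
\]
Conditionally on $\by$, apply Lemma \ref{truncation} to $\bz\mapsto h(\bz\cos\theta+\by\sin\theta)/\cos\theta$. We obtain
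\begin{equation}\label{speed}
\left|\E\left\langle\frac{d\bx_\theta}{d\theta},\nabla h(\bx_\theta)\right\rangle\right|\le41s\,\E\|\nabla h(\bx_\theta)\|_1+10u^2s\delta .
\end{equation}

Let $F\subset\R^N$ be closed and nonempty, and let $\dist(\cdot,F)$ be the distance to $F$ in the infinity norm. Convolving it with a smooth probability density supported in $[-s,s]^N$ produces $f\in\mathcal H$ with $|f-\dist(\cdot,F)|\le s$. Choose a smooth nonincreasing function $\psi$ which equals $1$ on $(-\infty,s]$, equals $0$ on $[3s,\infty)$, and satisfies $|\psi'|\le1/s$. Put
\[
h_\theta(\bx)=\psi\big(f(\bx)-41s\theta\big).
\]
Then $sh_\theta\in\mathcal H$ and
\[
\partial_\theta h_\theta=41s\,|\psi'(f-41s\theta)|\ge41s\,\|\nabla h_\theta\|_1 .
\]
Applying \eqref{speed} to $sh_\theta$ and dividing by $s$, we conclude that $\frac{d}{d\theta}\E\,h_\theta(\bx_\theta)\ge-10u^2\delta$. Now $h_0=1$ on $F$, while $h_{\pi/2}(\bx)=0$ once $\dist(\bx,F)\ge(4+41\pi/2)s$. Since $4+41\pi/2<70$ and $5\pi<16$, integration over $\theta$ yields
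\[
\Pr\{\bz\in F\}\le\Pr\{\dist(\by,F)\le70s\}+16u^2\delta .
\]

Strassen's theorem \cite[Theorem 11]{Strassen1965} states that two distributions $\nu_1,\nu_2$ on a complete separable metric space, satisfying $\nu_1(F)\le\nu_2\{\dist(\cdot,F)\le a\}+b$ for every closed $F$, have a coupling under which the distance exceeds $a$ with probability at most $b$. This completes the proof.

\subsection{Proof of Proposition \ref{recursion_prop}}

We argue by induction. Let $m=n+j$ and suppose that $\bQ'=C(\bX_j)$ is uniform on $\V(j,m)$. When $j=0$, the matrix $\bQ'$ has no columns and there is nothing to assume. Set
\[
\bxi=\bg_j/r_j,\qquad q=\frac{1-|\bxi|^2}{1+|\bxi|^2},\qquad \bt=(1+q)\bxi=\frac{2\bxi}{1+|\bxi|^2}.
\]
The variable $(1+q)/2=r_j^2/(r_j^2+|\bg_j|^2)$ is $\text{Beta}(m/2,m/2)$, and the direction of $\bt$ is uniform and independent of $q$. Hence $(q,\bt^T)^T$ is uniform on the unit sphere of $\R^{m+1}$. It is also independent of $\bQ'$. Define
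\[
\bQ=\begin{bmatrix}q&-\bt^T\\ \bt&\bI_m-\bxi\bt^T\end{bmatrix}\begin{bmatrix}1&\bm 0\\ \bm 0&\bQ'\end{bmatrix}
=\begin{bmatrix}q&-\bt^T\bQ'\\ \bt&\bQ'-\bxi\bt^T\bQ'\end{bmatrix}.
\]
Using $\bt^T\bxi=1-q$, one checks that the first factor is orthogonal. Thus the first column of $\bQ$ is uniform on the sphere and, given that column, the other columns form a uniform frame in its orthogonal complement. That is, $\bQ\sim P_{\V(j+1,m+1)}$.

It remains to show that $\bQ=C(\bX_{j+1})$. Write $\bE=\bI_{(m+1)\times(j+1)}$ and $\bE'=\bI_{m\times j}$. Then
\[
\bQ+\bE=\begin{bmatrix}1\\ \bxi\end{bmatrix}\begin{bmatrix}1+q&-\bt^T\bQ'\end{bmatrix}+\begin{bmatrix}0&\bm 0\\ \bm 0&\bQ'+\bE'\end{bmatrix},
\qquad
\bX_{j+1}\begin{bmatrix}1\\ \bxi\end{bmatrix}=\begin{bmatrix}-|\bxi|^2\\ \bxi\end{bmatrix}.
\]
By \eqref{linear_form}, $\bX_j(\bQ'+\bE')=\bQ'-\bE'$, and so $\bx_j^T(\bQ'+\bE')=\bxi^T(\bI_m+\bX_j)(\bQ'+\bE')=2\bxi^T\bQ'$. Therefore
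\[
\bX_{j+1}(\bQ+\bE)=\begin{bmatrix}-(1+q)|\bxi|^2&(|\bxi|^2\bt-2\bxi)^T\bQ'\\ \bt&\bQ'-\bxi\bt^T\bQ'-\bE'\end{bmatrix}=\bQ-\bE,
\]
which is \eqref{linear_form} for $\bX_{j+1}$. The second assertion holds because $\bx_j$ is the part of column $k-j$ of $\bX_k$ lying below the diagonal.

\subsection{Proof of Lemma \ref{exact_laws}}

By Proposition \ref{recursion_prop} and \eqref{invariance}, it is enough to verify each statement for one choice of coordinate vectors. In passing from $\bX_l$ to $\bX_{l+1}$, row $i$ becomes row $i+1$ and acquires the new entry
\begin{equation}\label{new_entry}
(\bx_l)_i=\sqrt{(\bW_l)_{ii}}\;\zeta/r_l,
\end{equation}
where $\zeta$ is standard normal and independent of $(r_l,\bX_l)$. The diagonal entry of $\bW$ belonging to this row is therefore multiplied by $1+\zeta^2/r_l^2$. This factor is independent of $\bX_l$, and its reciprocal is $\text{Beta}((n+l)/2,1/2)$. Recall that the product of independent $\text{Beta}(a,b)$ and $\text{Beta}(a+b,b')$ variables is $\text{Beta}(a,b+b')$.

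For a row of $\bX_0$, the diagonal entry starts at $1$ and collects the factors with $0\le l<j$. The reciprocal of their product is $\text{Beta}(n/2,j/2)$, which gives (i). For the first row of $\bX_1$, the diagonal entry starts at $1+|\bg_0|^2/r_0^2$ and collects the factors with $1\le l<j$, which gives (ii). Part (iii) is \eqref{new_entry} with $l=i=1$, and (iv) is \eqref{new_entry} with $l=0$.

\subsection{Proof of Theorem \ref{rate_theorem} part (i)}

We drop the subscript $p$ from $k_p$ and take $p$ large. Put
\[
L=\log p,\qquad \mu=\sqrt{L/p},\qquad \sigma_j=\sqrt{(j+L)/p},
\]
so that $\mu\le\sigma_j\le1$ for $j\le k$. Up to a reordering of coordinates, the vector to be approximated is a concatenation of blocks $\by^{(0)},\dots,\by^{(k-1)}$. In both cases, the conditional distribution of $\by^{(j)}$ given the earlier blocks is that of
\begin{equation}\label{conditional}
\kappa\bw,\qquad\text{where }\bw\sim\mathcal N(\bm 0,\bSig_j),\quad \kappa>0,\quad m/\kappa^2\sim\chi^2_m,\quad p/2\le m\le p.
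\end{equation}
Here $\bSig_j$ is a function of the earlier blocks, and $\kappa$ may depend on $\bw$. The details are as follows.

\emph{Cayley parameters.} Let $n=p-k$, $m=n+j$, and $\bS_j=\diag(2^{-1/2}\bI_j,\bI_n)$. By Proposition \ref{recursion_prop}, we may take $\by^{(j)}=\sqrt n\,\bS_j\bx_j$. Then $\kappa=\sqrt m/r_j$ and $\bSig_j=(n/m)\bS_j\bW_j\bS_j$.

\emph{Matrix entries.} Let $\by^{(j)}$ be column $j+1$ of $\sqrt p\,\bQ$, let $\bP_j$ be the orthogonal projection onto the span of the first $j$ columns, and let $m=p-j$. With $\bg$ an independent standard normal vector, we may take $\bw=\sqrt{p/m}\,(\bI-\bP_j)\bg$ and $\kappa=\sqrt m/|(\bI-\bP_j)\bg|$. Then $\bSig_j=(p/m)(\bI-\bP_j)$.

\begin{lemma}\label{covariance_lemma}
Let $0\le j\le k\le p/2$ with $p$ sufficiently large, and set $\bM=\bSig_j-\bI$. In either case, with probability at least $1-p^{-6}$,
\begin{equation}\label{good}
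\rho(\bM)\lesssim\sigma_j\qquad\text{and}\qquad\beta(\bM)\lesssim\sigma_j\mu .
\end{equation}
In the Cayley case, we also have $\|\bA_j\|\lesssim1$ on the same event.
\end{lemma}

\begin{proof}
If $j=0$ then $\bM=\bm 0$, so let $j\ge1$. We omit the subscript $j$ and begin with the Cayley case. Partitioning the coordinates into the first $j$ and the last $n$, we have $\bM_{12}=\bM_{21}^T$ and
\begin{gather*}
\bM_{11}=\frac n{2m}\left(\bI+\bB\bB^T+\bA^T\bA\right)-\bI,\qquad
\bM_{21}=\frac n{\sqrt2\,m}\bA\bB^T,\\
\bM_{22}=\frac nm\left(\bA\bA^T-\frac jn\bI\right).
\end{gather*}
Let $1\le t\le10n$ and let $\bv,\bw$ be fixed unit vectors of the appropriate dimensions. By Lemma \ref{exact_laws} and \eqref{ratio}, each of the bounds
\begin{equation}\label{forms}
|\bv^T\bM_{11}\bv|\lesssim\sqrt{t/p},\qquad
|\bv^T\bB\bw|\lesssim\sqrt{t/p},\qquad
|\bv^T\bM_{22}\bv|\lesssim\frac{\sqrt{jt}+t}{p}
\end{equation}
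fails with probability at most $10e^{-t}$. For the first bound, the two factors in Lemma \ref{exact_laws}(ii) lie within $K\sqrt{t/p}$ of $2$ and $m/(n+1)$, and $\frac n{2m}\cdot2\cdot\frac m{n+1}=1-\frac1{n+1}$. For the second, skew-symmetry allows us to replace $\bw$ by its component orthogonal to $\bv$ and apply Lemma \ref{exact_laws}(iii). The third follows directly from Lemma \ref{exact_laws}(i).

Take $t=5j+10L$ and apply (F3), noting that $81^j\le e^{5j}$. This gives $\|\bM_{11}\|\lesssim\sigma$ and $\|\bB\|\lesssim\sigma$. The formulas for the blocks then show that
\[
\|\bA\|\lesssim1,\qquad\|\bM_{21}\|\lesssim\sigma,\qquad\|\bM_{22}\|\lesssim1 .
\]
Next, take $t=10L$ and apply \eqref{forms} to the vectors $\be_i$ and $(\be_i\pm\be_l)/\sqrt2$. Polarization gives
\[
\|\bM_{11}\|_{\max}\lesssim\mu,\qquad\|\bM_{22}\|_{\max}\lesssim\sigma\mu .
\]
By \eqref{invariance}, each column of $\bM_{21}$ is spherically symmetric in $\R^n$, so (F2) with $t=10L$ gives $\|\bM_{21}\|_{\max}\lesssim\mu\|\bM_{21}\|\lesssim\sigma\mu$. The probability that any of these bounds fails is at most $Kp^{-8}$.

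When they all hold, $|\bA^T\be_i|^2\lesssim j/n+\sigma\mu\lesssim\sigma^2$ for every $i$. Hence $\rho(\bM_{22})\le\|\bA\|\max_i|\bA^T\be_i|+j/n\lesssim\sigma$, and
\[
\rho(\bM)\le\|\bM_{11}\|+\|\bM_{21}\|+\rho(\bM_{22})\lesssim\sigma .
\]
Let $\bM_{1\cdot}$ and $\bM_{2\cdot}$ consist of the first $j$ and last $n$ rows of $\bM$. Treating these two groups of rows of $\diag(\bM\be_l)\bM$ separately, we obtain
\[
\beta(\bM)\le\|\bM_{1\cdot}\|_{\max}\|\bM_{1\cdot}\|+\|\bM_{2\cdot}\|_{\max}\|\bM_{2\cdot}\|\lesssim\mu\cdot\sigma+\sigma\mu\cdot1 .
\]

For the matrix entries, $\bM=(p/m)\left((j/p)\bI-\bP\right)$ has eigenvalues $-1$ and $j/m$, so $\|\bM\|\le1$. For a fixed unit vector, $\bv^T\bP\bv\eqd\omega/(1+\omega)$ with $\omega=\chi_j^2/\chi_m^2$. The map $\omega\mapsto\omega/(1+\omega)$ is $1$-Lipschitz on $[0,\infty)$ and sends $j/m$ to $j/p$. By \eqref{ratio}, the third bound of \eqref{forms} therefore holds with $\bM$ in place of $\bM_{22}$. As before, $\|\bM\|_{\max}\lesssim\sigma\mu$ outside an event of probability $Kp^{-8}$. This bounds $\beta(\bM)$. It also gives $|\bP\be_i|^2=P_{ii}\lesssim\sigma^2$, which bounds $\rho(\bM)$.
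\end{proof}

Fix values of the earlier blocks for which \eqref{good} holds, and set $u=4\sqrt L$. Since
\[
u^{5/2}\beta(\bM)^{1/2}\lesssim L^{5/4}(\sigma_j\mu)^{1/2}\le\sigma_j+L^{5/2}\mu\lesssim\frac{\sqrt k+L^3}{\sqrt p},
\]
Proposition \ref{normal_coupling} applies with $s=K(\sqrt k+L^3)/\sqrt p$. It couples the vector $\bw$ in \eqref{conditional} with a standard normal vector $\bz$ so that $\|\bw-\bz\|_\infty\le70s$, except with probability $256Lp^{-7}$. Draw $\kappa$ from its conditional distribution given $\bw$. The diagonal entries of $\bSig_j$ are at most $1+\rho(\bM)\lesssim1$, so (F1) and (F5) give $\|\bw\|_\infty\lesssim\sqrt L$ and $|\kappa-1|\lesssim\mu$, except with probability $p^{-7}$. We have thus coupled the conditional distribution of $\by^{(j)}$ with a standard normal vector so that
\begin{equation}\label{one_column}
\Pr\{\|\kappa\bw-\bz\|_\infty>\epsilon\}\le p^{-6},\qquad\text{where }\epsilon=K\,\frac{\sqrt k+L^3}{\sqrt p}.
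\end{equation}

To assemble the blocks, we need couplings that depend measurably on the earlier blocks. Corollary 5.22 of \cite{Villani2009} states that, for a continuous cost bounded below on a product of Polish spaces, an optimal coupling can be selected measurably whenever the marginals depend measurably on a parameter. We apply it to the conditional distribution of $\by^{(j)}$ and the standard normal distribution, with cost
\[
(\by,\bz)\mapsto\min\left\{1,\ \left(\|\by-\bz\|_\infty/\epsilon-1\right)_+\right\}.
\]
When \eqref{good} holds, the optimal cost is at most $p^{-6}$ by \eqref{one_column}. The selected coupling then has error greater than $2\epsilon$ with probability at most $p^{-6}$.

Now draw $(\by^{(j)},\bz^{(j)})$ successively for $j=0,\dots,k-1$, each time from the coupling selected for $\by^{(0)},\dots,\by^{(j-1)}$. The blocks $\by^{(j)}$ have the required joint distribution. Given all earlier pairs, $\bz^{(j)}$ is standard normal, so the blocks $\bz^{(j)}$ are independent standard normal vectors. By Lemma \ref{covariance_lemma} and a union bound,
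\[
\Pr\Big\{\max_j\|\by^{(j)}-\bz^{(j)}\|_\infty>2\epsilon\Big\}\le2kp^{-6}\le p^{-5}.
\]

\subsection{Proof of Theorem \ref{rate_theorem} part (ii)}

We prove a bound in the Frobenius norm, which will also be needed later.

\begin{lemma}\label{lower_lemma}
Let $n,k\to\infty$ with $k\le n$. Let the $n\times k$ matrix $\bY$ either have the distribution of $\bA_k$ or be uniform on $\V(k,n)$. For any coupling of $\bY$ with an $n\times k$ matrix $\bZ$ of independent standard normals,
\[
\Pr\left\{\|\sqrt n\,\bY-\bZ\|_F\ge ck\right\}\to1 .
\]
\end{lemma}

\begin{proof}
Set $\bG=\bZ/\sqrt n$ and consider the statistic
\[
\Psi(\bY)=\frac1{k(k-1)}\sum_{i\ne l}\cos\left(\sqrt n\,(\bY^T\bY)_{il}\right).
\]
It equals $1$ on $\V(k,n)$. We show that $\Psi(\bA_k)\to e^{-1}$ and $\Psi(\bG)\to e^{-1/2}$ in probability.

The columns of $\bA_k$ are exchangeable by \eqref{invariance}, and its last four columns form $\bA_4$. For $\bQ$ uniform on $\V(4,n+4)$, the Gram--Schmidt construction and the law of large numbers show that $\sqrt n\,\bQ_1$ converges in distribution to a $4\times4$ matrix of independent standard normals. By \eqref{inverse},
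\[
\bA_4^T\bA_4=\bI_4-\bQ_1-\bQ_1^T+O_P(1/n).
\]
The $(1,2)$ and $(3,4)$ entries of $\sqrt n\,\bA_k^T\bA_k$ therefore converge jointly to independent $\mathcal N(0,2)$ variables. It follows that $\E\,\Psi(\bA_k)\to e^{-1}$. All but a fraction $O(1/k)$ of the terms in $\Psi(\bA_k)^2$ involve four distinct indices, so $\E\,\Psi(\bA_k)^2\to e^{-2}$. This proves the first limit. For $\bG$, the corresponding two entries converge to independent $\mathcal N(0,1)$ variables by the central limit theorem, and the same argument applies.

In either case, $|\Psi(\bY)-\Psi(\bG)|\ge1/5$ with probability tending to one. On the other hand, the Cauchy--Schwarz inequality gives
\[
|\Psi(\bY)-\Psi(\bG)|\le\frac{\sqrt n\,\|\bY^T\bY-\bG^T\bG\|_F}{\sqrt{k(k-1)}}
\le\frac{(\|\bY\|+\|\bG\|)\,\|\sqrt n\,\bY-\bZ\|_F}{\sqrt{k(k-1)}} .
\]
Finally, $\|\bY\|+\|\bG\|\lesssim1$ with probability tending to one, by (F4) and by Lemma \ref{covariance_lemma} with $p=n+k$ and $j=k$.
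\end{proof}

The lemma implies $\|\sqrt n\,\bY-\bZ\|_{\max}\ge c\sqrt{k/n}$ with probability tending to one. For $\hPi_p\bphi_p$, apply this with $n=p-k_p$ to the coordinates $\sqrt n\,\vect\bA$. For $\sqrt p\,\vect\bQ_p$, apply it with $n=p$.

\subsection{Proof of Theorem \ref{threshold_theorem}}

Sufficiency in parts (ii) and (iii) follows from Theorem \ref{rate_theorem}(i). If $k_p\ge ap$ along a subsequence for some $a>0$, then Lemma \ref{lower_lemma} with $n=p$ shows that any coupling for $\sqrt p\,\bQ_p$ has error at least $c\sqrt a$ with probability tending to one along that subsequence. This completes part (iii).

For necessity in part (ii), suppose $\epsilon_p=\|\bLam_p\bphi_p-\bz_p\|_\infty\to0$ in probability. Let $n=p-k_p$, let $\lambda_{il}$ be the diagonal entry of $\bLam_p$ which multiplies $A_{il}$, and let $Z_{il}$ be the matching coordinate of $\bz_p$. For any choice of indices $(i,l)$ depending on $p$, the variable $\lambda_{il}A_{il}$ converges in distribution to a standard normal. By Lemma \ref{exact_laws}(iv), it is $\lambda_{il}/\sqrt n$ times a $t$ variable with $n$ degrees of freedom. Multiples of a fixed $t$ distribution cannot converge to the standard normal distribution, so $n\to\infty$. The $t$ variable is then asymptotically standard normal, which forces $\gamma_{il}=\sqrt n/\lambda_{il}\to1$. Because the indices were arbitrary, this convergence is uniform in $(i,l)$.

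Let $\bA'$ and $\bZ'$ consist of the last $k'=\min\{k_p,n\}$ columns of $\bA$ and $(Z_{il})$. From
\[
|\sqrt n\,A_{il}-Z_{il}|\le\gamma_{il}\,\epsilon_p+|\gamma_{il}-1|\,|Z_{il}|
\]
we get $\|\sqrt n\,\bA'-\bZ'\|_F=o_P(\sqrt{nk'})$. By Proposition \ref{recursion_prop}, $\bA'$ has the distribution of $\bA_{k'}$. If $k_p\ge ap$ along a subsequence, with $0<a<1$, then $k'\ge an$. Lemma \ref{lower_lemma} now bounds the same norm below by $ck'\ge c\sqrt a\sqrt{nk'}$ with probability tending to one, a contradiction. Thus $k_p=o(p)$.

We turn to part (i). By what was just proved, both conditions in (i) imply $k_p=o(p)$, so we may assume this. Let $\by_p=\hPi_p\bphi_p$, which is normally approximable by part (ii). Its dimension $d$ satisfies $p-1\le d\le p^2$, and (F1) gives
\begin{equation}\label{max_limit}
\|\by_p\|_\infty-\sqrt{2\log d}\to0\quad\text{in probability}.
\end{equation}
Write $\bPi_p\bphi_p=(1+\alpha_p)\by_p$, where $\alpha_p=(1-k_p/p)^{-1/2}-1\sim k_p/(2p)$. If $\alpha_p\sqrt{\log p}\to0$, then $\|\bPi_p\bphi_p-\by_p\|_\infty=\alpha_p\|\by_p\|_\infty\to0$ in probability, and the coupling for $\by_p$ also works for $\bPi_p\bphi_p$. Conversely, if $\bPi_p\bphi_p$ is normally approximable, then \eqref{max_limit} also holds with $(1+\alpha_p)\by_p$ in place of $\by_p$. Subtracting the two statements gives $\alpha_p\|\by_p\|_\infty\to0$ in probability, and hence $\alpha_p\sqrt{\log p}\to0$.

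\subsection{Proof of Proposition \ref{GS_prop}}

We drop the subscript $p$ and write $n=p-k$ and $L=\log p$. Suppose first that $k=o(p/L)$. By Theorem 3 of \cite{Jiang2006}, $\|\sqrt p\,\bQ-\bZ\|_{\max}\to0$ in probability. It therefore suffices to show that $\sqrt p\,\|\bDel_i\|_{\max}\to0$ in probability for
\[
\bDel_1=\bB-(\bQ_1-\bQ_1^T),\qquad\bDel_2=\bA-\bQ_2 .
\]
Write $\bZ=\bQ\bm T$ with $\bm T$ triangular. Then $\bQ_1=\bZ_1\bm T^{-1}$, and $\bm T$ has the same singular values as $\bZ$. By (F4), $\|\bQ_1\|=O_P(\sqrt{k/p})$, and so $\|\bR\|=O_P(1)$. From \eqref{inverse} and the identities $\bR=\bI-\bQ_1\bR=\bI-\bQ_1+\bQ_1^2\bR$, we obtain
\[
\|\bDel_1\|\le2\|\bQ_1^2\bR\|=O_P(k/p),\qquad\|\bDel_2\|\le\|\bQ_1\bR\|=O_P(\sqrt{k/p}).
\]
The symmetry behind \eqref{invariance} shows that $(\bDel_1,\bDel_2)\eqd(\bV^T\bDel_1\bV,\bU\bDel_2\bV)$. Thus each column of $\bDel_2$ is spherically symmetric in $\R^n$. The matrix $\bDel_1$ is skew-symmetric and vanishes if $k=1$. For $k\ge2$, each of its columns, with the diagonal entry removed, is spherically symmetric in $\R^{k-1}$. By (F2), with probability tending to one,
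\[
\|\bDel_1\|_{\max}\lesssim\sqrt{L/k}\,\|\bDel_1\|,\qquad\|\bDel_2\|_{\max}\lesssim\sqrt{L/p}\,\|\bDel_2\| .
\]
Both quantities $\sqrt p\,\|\bDel_i\|_{\max}$ are therefore $O_P(\sqrt{kL/p})$, which proves sufficiency.

Conversely, suppose the error tends to zero in probability while $k\ge ap/L$ along a subsequence, with $a>0$. Theorem \ref{threshold_theorem} gives $k=o(p)$. Let $\bDel=\sqrt p\,\bA-\bZ_2$. By Lemmas \ref{lower_lemma} and \ref{covariance_lemma}, with probability tending to one along the subsequence,
\[
\|\bDel\|_F\ge\|\sqrt n\,\bA-\bZ_2\|_F-(\sqrt p-\sqrt n)\sqrt k\,\|\bA\|\ge ck-Kk\sqrt{k/p}\ge ck/2 .
\]
The longest column of $\bDel$, with ties broken by index, then has length at least $c\sqrt k/2$. For $\bU\in\mathcal O(n)$, replacing $\bZ_2$ by $\bU\bZ_2$ preserves the distribution of $\bZ$ and replaces $\bDel$ by $\bU\bDel$, leaving the column lengths unchanged. The longest column is therefore spherically symmetric. By (F1) and (F5), a uniform unit vector in $\R^n$ has infinity norm at least $\sqrt{(\log n)/n}\ge\sqrt{L/p}$ with probability tending to one. Hence
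\[
\|\bPi\bphi-\bz\|_\infty\ge\|\bDel\|_{\max}\ge\frac c2\sqrt{kL/p}\ge\frac c2\sqrt a
\]
with probability tending to one along the subsequence. This contradiction proves necessity.

\end{document}
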